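\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{main}{Main Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}\newcommand{\OO}{\mathcal O}
\newcommand{\XX}{\mathcal X}\newcommand{\LL}{\mathcal L}
\newcommand{\fp}{\mathfrak p}\newcommand{\fq}{\mathfrak q}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Proj}{Proj}\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Cl}{Cl}\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\ld}{ld}
\DeclareMathOperator{\adj}{adj}\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\begin{center}
{\bf\Large Degenerations of $\PP^4$ with\\ terminal and canonical singularities}
\end{center}
\begin{center}
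Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
B\u{a}descu \cite{ba} and Manetti \cite{ma} studied the normal degenerations of $\PP^2$, and Hacking and
Prokhorov \cite{hap} classified those with quotient singularities. In dimension three, the canonical case was
treated by H\"oring and Peternell \cite{hop} and the terminal case by DeVleming.
\begin{thm}\cite{dv}\label{t1}
A degeneration of $\PP^3$ with terminal singularities is isomorphic to $\PP^3$.
\end{thm}
We classify the degenerations of $\PP^4$ with $\Q$-factorial terminal singularities. Besides $\PP^4$ there is
exactly one, the cone over the smooth quadric threefold polarized by $\OO(2)$. We also give equations for all
canonical degenerations of $\PP^4$ which are mapped onto a threefold by the limit of the hyperplane system.
Both results rest on an estimate for log discrepancies which holds in every dimension.
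\end{abstract}

\section*{1. Main statement}

(1.1) A \emph{degeneration of} $\PP^n$, $n\ge2$, is a normal variety $X$ which is a fiber of a flat projective
family over a smooth complex curve, the other fibers being $\PP^n$. The limit of a hyperplane is an ample
$\Q$-Cartier Weil divisor $L$ with $-K_X\sim(n+1)L$. The limit of the system of hyperplanes defines a rational
map $X\dashrightarrow\PP^n$, and we write $Y$ for the closure of its image. When $X$ is klt, this limit is the
complete system $|L|$ (Lemma \ref{l6}).

H\"oring and Peternell \cite{hop} proved that a klt degeneration with semistable tangent sheaf is $\PP^n$.
Weighted projective degenerations are studied in \cite{dv}, \cite{dlt} and \cite{cl}, and there are infinitely
many of them in every dimension. The known classifications of terminal and of canonical degenerations stop at
$n=3$. This article concerns the case $n=4$.

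Two kinds of varieties appear. For a quadratic form $q(x_0,\dots,x_n)$ of rank at least 3, let
$$C(q)=\{q=0\}\subset\PP(1^{n+1},2).$$
It is the limit of the hypersurfaces $q=tw$, which are projective spaces. Next, let $x_0,\dots,x_n,w,z_1,z_2,y$
be coordinates on $\PP(1^{n+1},2,3,3,5)$ and put
$$M=\begin{pmatrix}x_0&x_1&z_1\\x_1&x_2&z_2\\z_1&z_2&y\end{pmatrix}.$$
Let $h(x)$ be a quadratic form which does not vanish identically on $\{x_0=x_1=0\}$, and let $p(x,w)$ be any
form of weighted degree 2. We define $X(h,p)$ by
$$M\gamma=0,\qquad \adj M=p\,\gamma\gamma^T,\eqno(\dagger)$$
where $\gamma=(w,h,0)^T$ and $\adj M$ is the adjugate matrix.

\begin{main}
Let $X$ be a degeneration of $\PP^4$ with canonical singularities.
\begin{enumerate}
\item Suppose that $X$ is $\Q$-factorial and smooth in codimension two, or that $X$ has isolated singularities.
Then $X$ is $\PP^4$ or $C(q)$ with $q$ of rank $5$.
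\item Suppose that $\dim Y\ge3$. Then $X$ is $\PP^4$, or $C(q)$ with $q$ of rank $3$, $4$ or $5$, or one of the
varieties $X(h,p)$.
\end{enumerate}
Conversely, every variety in (2) is a canonical degeneration of $\PP^4$. The terminal ones among them are $\PP^4$
and the cones $C(q)$ with $q$ of rank $4$ or $5$.
\end{main}

Terminal varieties are smooth in codimension two, so (1) completely solves the $\Q$-factorial terminal case.
We do not classify the canonical or terminal degenerations with $\dim Y\le2$. The Remark at the end of the
article shows that a terminal one exists.\\

(1.2) For a prime divisor $E$ over $X$, let $\ld(E)$ be its log discrepancy. Define $\eps(X)$ to be the infimum
of $\ld(E)$ over those $E$ whose center lies in the locus where $L$ is not Cartier. Such divisors are
exceptional, so $\eps(X)\ge1$ if $X$ is canonical. We prove three statements about this invariant.

\begin{thm}\label{t2}
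If $X\not\cong\PP^n$ is a degeneration of $\PP^n$, then some divisor $E$ centered in the non-Cartier locus of $L$
has $\ld(E)\le(n-1)/2$.
\end{thm}

\begin{thm}\label{t3}
Let $X$ be a klt degeneration of $\PP^4$ with $\Cl(X)=\Z L$ and $\eps(X)>2/3$. Then $X$ is $\PP^4$ or $C(q)$
with $q$ of rank $5$.
\end{thm}

\begin{thm}\label{t4}
Let $X$ be a degeneration of $\PP^n$ such that $Y$ is a hypersurface and $\eps(X)\ge(2n-3)/5$. Then $X$ is
isomorphic to some $C(q)$ or $X(h,p)$.
\end{thm}

Theorem \ref{t2} for $n=3$ implies Theorem \ref{t1}. For a smooth hypersurface $\{f=0\}$ of degree $k\ge2$, the
cone $\{f=0\}\subset\PP(1^{n+1},k)$ is a degeneration of $\PP^n$. It is resolved by a single smooth exceptional
divisor, of log discrepancy $(n+1)/k-1$. Hence the constants in Theorems \ref{t2} and \ref{t3} are optimal.

The proofs go as follows. A degeneration is given by a graded subring $R$ of $\C((t))[x_0,\dots,x_n]$, which we
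approximate from inside by explicit subrings $R'$. If $R'\ne R$, the vector fields of $R'$ have poles along $X$.
Their leading terms are locally nilpotent derivations, and the points at infinity of the orbits form a divisor
over $X$ whose log discrepancy can be computed. A lower bound for $\eps(X)$ then forces the closed fiber of $R'$
to carry a form of low degree and high multiplicity along the image of $X$ (Proposition \ref{p9}). Under our
hypotheses this leaves so little room that the approximation ends after at most two steps.

Limits of vector fields were used by Siu \cite{si} and Hwang \cite{hw} for smooth limits of $\PP^n$ and of the
quadric, and derivations of negative degree were used by Wahl \cite{wa} to recognize cones. Our successive
approximation is in the spirit of MacLane's key polynomials \cite{ml}. Equations closely related to $(\dagger)$
occur in Griffin's work on limits of quintics \cite{gr}. For $n=4$, the variety $X(x_2^2,0)$ is
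$\PP(1,4,10,10,25)$, a weighted projective space of the kind considered in \cite{dv} and \cite{dlt}.\\

(1.3) The hypotheses of part (1) are used only through the class group.

\begin{prop}\label{p5}
Under either hypothesis of part (1) of the Main Theorem, $\Cl(X)=\Z L$.
\end{prop}
\begin{proof}
Take $N$ large and divisible. If $X$ has isolated singularities, let $\Sigma$ be a general member of $|NL|$.
Otherwise let $\Sigma$ be the intersection of two general members. Then $\Sigma$ is smooth, lies in the smooth
locus of $X$, and deforms to a smooth complete intersection in $\PP^4$. By the Lefschetz theorem, $\Pic(\Sigma)$
embeds in the torsion-free group $H^2(\Sigma,\Z)$, in which $L|_\Sigma$ is primitive. It is a generator if
$\dim\Sigma=3$.

For a normal projective variety of dimension at least 3, restriction of Weil divisor classes to a general very
ample divisor is injective \cite[Theorem 1]{rs}. So $\Cl(X)\subset\Pic(\Sigma)$, which settles the isolated case.
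In the other case it remains to see that $\Cl(X)$ has rank one. Since $X$ is a klt Fano variety,
$H^2(X,\OO_X)=0$. Thus every line bundle on $X$ extends to the family over $\C[[t]]$, whose class group is $\Z$
by (2.1). Hence $\Pic(X)$ has rank one, and so does $\Cl(X)$ by $\Q$-factoriality.
\end{proof}

\section*{2. Graded models and their centers}

(2.1) Put $O=\C[[t]]$ and $K=\C((t))$. Completing the base gives a normal projective $O$-scheme $\XX$ with closed
fiber $X$. Its generic fiber is $\PP^n_K$ because $K$ has trivial Brauer group. Since $X$ is a principal prime
divisor, $\Cl(\XX)\cong\Z$ is generated by the closure $\LL$ of a hyperplane. In particular $\LL$ is $\Q$-Cartier
and ample. The ring
$$R=\bigoplus_{N\ge0}H^0(\XX,N\LL)\subset K[x_0,\dots,x_n]$$
is finitely generated over $O$. A section lies in $tR$ exactly when it vanishes along $X$. Hence $\bar R=R/tR$ is
a domain, and $X=\Proj\bar R$. A bar will denote reduction modulo $t$, and is omitted on the names of variables.

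We choose $x_0,\dots,x_n$ to be an $O$-basis of $R_1$, with $x_0$ defining $\LL$. Then $O[x]\subset R$, the $x_i$
remain linearly independent in $\bar R$, and they define the map $X\dashrightarrow Y$. Thus $Y$ spans $\PP^n$. We
take $L$ to be the divisor of $x_0$ on $X$.

The morphism $\XX\to\Spec O$ is smooth along the smooth locus of $X$. After multiplication by a power of $t$, the
form $d(x_1/x_0)\wedge\dots\wedge d(x_n/x_0)$ has divisor $-(n+1)\LL$. It restricts to a rational $n$-form
$\omega$ on $X$ with divisor $-(n+1)L$.

\begin{lem}\label{l6}
If $X$ is klt, then $\bar R_N=H^0(X,NL)$ for all $N\ge0$.
\end{lem}
\begin{proof}
The total space is klt by inversion of adjunction \cite[5.50]{km}. So $\OO(N\LL)$ is Cohen--Macaulay
\cite[5.25]{km}, and its restriction to $X$ is $\OO_X(NL)$. By Kawamata--Viehweg vanishing, $H^1(X,NL)=0$. Hence
all sections lift.
\end{proof}
Without the klt assumption, the equality holds for large divisible $N$ by Serre vanishing.\\

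(2.2) A \emph{model} is a finitely generated graded $O$-algebra $R'$ with $O[x]\subset R'\subset K[x]$ and
$R'_0=O$, such that $\bar R'=R'/tR'$ is a domain. Each $R'_N$ is a lattice in $K[x]_N$. So $\bar R'$ has the
Hilbert function of $\C[x]$ and has dimension $n+1$. Adjoining a root of $t$ takes models to models and does not
change $\bar R'$.

The \emph{center} of a model $R'\subset R$ is the homogeneous prime ideal
$$\fp=\ker(\bar R'\to\bar R).$$
It does not contain $x_0$, so it is a point of $\Proj\bar R'$. Comparing Hilbert functions and applying
Nakayama's lemma, we see that $\fp=0$ if and only if $R'=R$. The center of $O[x]$ is the ideal of $Y$.

\begin{lem}\label{l7}
Suppose that $Y$ lies on a quadric $Q=\{q=0\}$, and put $A=\C[x]/(q)$. There are a lift $\tilde q\in O[x]_2$ of
$q$ and an integer $\rho>0$ such that, for $w=t^{-\rho}\tilde q$,
\begin{enumerate}
\item $R^1=O[x,w]$ is a model contained in $R$, with $\bar R^1=A[w]$;
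\item the center of $R^1$ contains no element $w-f$ with $f\in A_2$.
\end{enumerate}
\end{lem}
\begin{proof}
Every lift of $q$ lies in $tR$. Since $R_2$ is a lattice, we may choose a lift $\tilde q\in t^\rho R$ with $\rho$
maximal. We have $R^1\cong O[x,W]/(\tilde q-t^\rho W)$. As $Y$ spans $\PP^n$, the form $q$ is irreducible, and (1)
follows. If $w-f$ were in the center, then $\tilde q-t^\rho f$ would be a lift of $q$ lying in $t^{\rho+1}R$.
\end{proof}

\section*{3. Locally nilpotent derivations and log discrepancies}

(3.1) Let $T$ be a localization of $\bar R_{(x_0)}$, the coordinate ring of $X\setminus L$. Let
$\delta_1,\dots,\delta_e$ be commuting locally nilpotent $\C$-derivations of $T$ which are linearly independent
over $\C(X)$. For $0\ne f\in T$, let $\deg_\delta f$ be the largest $|\alpha|$ with $\delta^\alpha f\ne0$. Put
$$d=\sup\Big\{\frac1N\deg_\delta(F/x_0^N)\ :\ N>0,\ 0\neq F\in\bar R_N\Big\}>0.$$

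\begin{prop}\label{p8}
The supremum is attained, and there is a prime divisor $E$ over $X$ with
$$\ord_EL=d,\qquad\ld(E)=(n+1)d-e.$$
If $d<1$, then $E$ is centered in the non-Cartier locus of $L$.
\end{prop}
\begin{proof}
Invert the nonzero elements of the common kernel of the $\delta_i$, and call the resulting field of constants
$\kappa$. Then $T$ becomes $\kappa[\xi_1,\dots,\xi_e]$ with $\delta_i=\partial/\partial\xi_i$. Indeed,
$\delta_1(T)\cap\ker\delta_1$ is nonzero and stable under all $\delta_i$, so it contains a nonzero constant.
Thus $\delta_1\xi_1=1$ for some $\xi_1$, and the ring is $(\ker\delta_1)[\xi_1]$. By induction
$\ker\delta_1=\kappa[\xi_2,\dots,\xi_e]$. Since the derivations commute, subtracting an element of this kernel
from $\xi_1$ achieves $\delta_i\xi_1=0$ for $i>1$.

Let $E$ be the hyperplane at infinity, so that $\ord_E=-\deg_\delta$ on $\kappa[\xi]$. The form $\omega$ has
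neither zeros nor poles at the height one primes of $\kappa[\xi]$. Hence
$\omega=\eta\wedge d\xi_1\wedge\dots\wedge d\xi_e$ for a form $\eta$ of top degree of the field $\kappa$, and
$\ord_E\omega=-e-1$.

Take $N$ large and divisible, and $F\in\bar R_N$ not vanishing along the center of $E$. This $F$ minimizes
$\ord_E(F/x_0^N)$. Passing to powers, we see that it attains the supremum, and that
$N\ord_EL=\ord_E(x_0^N/F)=Nd$. The form $(x_0^N/F)^{n+1}\omega^{\otimes N}$ generates $NK_X$ at the generic point
of the center of $E$. Therefore
$$N(\ld(E)-1)=(n+1)Nd-N(e+1).$$
Finally, if $L$ is Cartier at some point of the center, then $\ord_EL$ is an integer.
\end{proof}

(3.2) The next proposition is our main tool.

\begin{prop}\label{p9}
Let $R'\subsetneq R$ be a model whose center $\fp$ is a regular point of $\Proj\bar R'$. Then there are $N>0$ and
$0\ne F\in\bar R'_N$ with
$$\frac{\ord_\fp F}{N}\ \ge\ \min\Big\{1,\ \frac{\eps(X)+1}{n+1}\Big\}.$$
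\end{prop}
\begin{proof}
Let $S'$ be the local ring of $\Proj R'$ at $\fp$, and let $S$ be the corresponding localization of $R_{(x_0)}$.
Then $S$ is a finitely generated $S'$-subalgebra of $S'[1/t]$. The ring $T=S/tS$ is a localization of
$\bar R_{(x_0)}$, and the kernel of $S'/tS'\to T$ is the maximal ideal, which is nonzero.

Since $S'$ is essentially smooth over $O$, it has \'etale coordinates, with commuting partial derivatives
$\partial_1,\dots,\partial_n$. In characteristic zero they have the following property.
\begin{center}
$(*)$ If $f'\in S'$ and $\bar f'$ has order $r$ at $\fp$, then $\partial^\beta f'$ is a unit for some $|\beta|\le r$.
\end{center}
Let $m\ge0$ be the least integer such that $t^m\partial_iS\subset S$ for all $i$. If $m=0$, the ideal $tS$ is
stable under the $\partial_i$. This contradicts $(*)$ for a lift $f'$ of a nonzero element of the maximal ideal
of $S'/tS'$. So $m\ge1$, and one of the $t^m\partial_i$ induces a nonzero derivation $\delta$ of $T$. It kills
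the image of $S'$.

Let $G\in R_N\setminus tR$. Write $G=t^{-j}G'$ with $G'\in R'\setminus tR'$, and put $f=G/x_0^N$ and
$r=\ord_\fp\bar G'$. We have $t^{m|\beta|}\partial^\beta f\in S$ for all $\beta$, so $(*)$ gives $j\le mr$.
Consequently
$$(t^m\partial_i)^{r+1}f\in t^{m(r+1)-j}S'\subset tS.$$
Thus $\delta$ is locally nilpotent and $\deg_\delta\bar f\le\ord_\fp\bar G'$. Apply Proposition \ref{p8} to
$\delta$, choose $\bar G$ attaining $d$, and take $F=\bar G'$. Then $\ord_\fp F\ge dN$, and either $d\ge1$ or
$(n+1)d-1\ge\eps(X)$.
\end{proof}

(3.3) For the model $O[x]$ the derivations are global. Assume $R\neq O[x]$, and let $m\ge0$ now be the least
integer such that all $t^m\partial/\partial x_i$ preserve $R$. The coefficients of a form are recovered by
differentiation and $R_0=O$, so $m\ge1$. The reductions $\theta_0,\dots,\theta_n$ are commuting derivations of
$\bar R$ of degree $-1$. They are not all zero, and they kill every $x_j$. The $x_0\theta_i$ are locally nilpotent
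derivations of $\bar R_{(x_0)}$, to which Proposition \ref{p8} applies. Reducing Euler's identity and the identity
$t^mdF=\sum(t^m\partial F/\partial x_i)\,dx_i$ at the generic point of $\Spec\bar R$, we get
\begin{equation}\label{euler}
\sum x_i\,\theta_i(F)=0,\qquad\sum\theta_i(F)\,dx_i=0\qquad(F\in\bar R).
\end{equation}
For $c\in\C^{n+1}$ put $\theta_c=\sum c_i\theta_i$. Let $\hat Y$ be the affine cone over $Y$.

\begin{lem}\label{l10}
If $c\in\hat Y$ and $r>N/2$, then $\theta_c^r$ vanishes on $\bar R_N$.
\end{lem}
\begin{proof}
We may assume $r\le N$. Let $F\in R_N$, and let $x'$ be a second set of variables. Expanding $F(x+x')$ in two
ways gives
$$\frac1{r!}\Big(\sum x'_i\frac{\partial}{\partial x_i}\Big)^rF(x)
=\frac1{(N-r)!}\Big(\sum x_i\frac{\partial}{\partial x'_i}\Big)^{N-r}F(x')$$
in $(R\otimes_OR)[1/t]$. After multiplication by $t^{mr}$, the right side lies in $t^{m(2r-N)}R\otimes_OR$. Hence
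$(\sum x'_i\theta_i)^r\bar F=0$ in $\bar R\otimes\bar R$. Now evaluate the second factor at the closed points of
$\Spec\bar R$, whose images are dense in $\hat Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Since $\hat Y$ spans $\C^{n+1}$, there is $c\in\hat Y$ with $\theta_c\ne0$. For $\delta=x_0\theta_c$ we have
$d\le1/2$ by Lemma \ref{l10}. Proposition \ref{p8} gives the required divisor.
\end{proof}

\begin{lem}\label{l11}
If the $\theta_i$ have rank two over $\Frac\bar R$, then $\eps(X)\le(n-3)/2$.
\end{lem}
\begin{proof}
Choose two independent derivations $\delta_1,\delta_2$ among the $x_0\theta_i$, and use the notation
$\kappa[\xi_1,\xi_2]$ from the proof of Proposition \ref{p8}. Every $x_0\theta_c$ commutes with $\delta_1$ and
$\delta_2$, so it is a combination of them with a coefficient vector $v(c)\in\kappa^2$. The map $v$ is
$\C$-linear and its image spans $\kappa^2$.

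Suppose that $F\in\bar R_N$ and that $F/x_0^N$ has degree $r>N/2$ in $\xi$. By Lemma \ref{l10}, its homogeneous
part of degree $r$ vanishes on $v(\hat Y)$. So $v(\hat Y)$ lies in finitely many $\kappa$-lines, and $\hat Y$ lies
in finitely many proper subspaces of $\C^{n+1}$. This is impossible, since $\hat Y$ is irreducible and spans
$\C^{n+1}$. Hence $d\le1/2$, and we apply Proposition \ref{p8} with $e=2$.
\end{proof}

\section*{4. Degenerations whose class group is generated by $L$}

In this section $X$ satisfies the hypotheses of Theorem \ref{t3}, and $R\ne O[x]$.\\

(4.1) The total coordinate ring of a normal projective variety with free finitely generated class group is
factorial \cite{ekw}. By Lemma \ref{l6}, this applies to $\bar R$. In particular all nonzero linear forms are
prime in $\bar R$, and all members of $|L|$ are irreducible.

It follows that three or more independent linear forms map $X$ onto a variety of dimension at least two. Otherwise
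the image would be a curve of degree at least two, and a general hyperplane would pull back to a reducible member
of $|L|$. In particular $\dim Y\ge2$.

\begin{lem}\label{l12}
$Y$ lies on exactly one quadric $Q$, and $Q$ is smooth.
\end{lem}
\begin{proof}
The $\theta_i$ kill the functions on $Y$, so their rank is at most $4-\dim Y\le2$. By Lemma \ref{l11} it is one.
Dividing a nonzero $\theta_j$ by the greatest common divisor of its values, we obtain a derivation $\delta$ of
$\bar R$, homogeneous of some degree $-k$, such that
$$\theta_i=g_i\delta,\qquad g_i\in\bar R_{k-1}.$$
Since $\theta_j$ is locally nilpotent and $g_j$ divides $\theta_j(g_j)$, we have $\delta g_j=0$. So
$\theta_j^r=g_j^r\delta^r$, and $d\le1/k$ for the derivation $x_0\theta_j$. If $k\ge3$, Proposition \ref{p8} gives
$\eps(X)\le2/3$. Thus $k\le2$.

By \eqref{euler}, $\sum x_ig_i=0$ in $\bar R$ and $\sum g_i\,dx_i=0$. The first relation excludes $k=1$. So
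$g_i=\sum b_{ij}x_j$ for a nonzero constant matrix $(b_{ij})$.

Suppose that this matrix is skew. If it has rank 2, the second relation says that the ratio of two independent
linear forms is constant on $X$, which is false. If it has rank 4, the relation says that four independent linear
forms map $X$ onto an integral subvariety of a contact structure on $\PP^3$. Such a subvariety has dimension at
most one, which we excluded above. Hence $\sum b_{ij}x_ix_j$ is a nonzero quadratic form vanishing on $Y$.

A singular quadric through $Y$ would give, in suitable coordinates, a relation $x_0x_1=x_2^2$ or $x_0x_1=x_2x_3$
in $\bar R$. Both contradict unique factorization. Every pencil of quadrics has a singular member, so $Q$ is also
unique.
\end{proof}

(4.2) Let $R^1$ be the model of Lemma \ref{l7} and $\fp$ its center. By Lemmas \ref{l7} and \ref{l12}, $\fp$
contains no nonzero form of degree at most 2. The complement of the vertex in $\Proj A[w]$ is the total space $V$
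of $\OO_Q(2)$. It is smooth, and $\fp$ is the generic point of a subvariety $Z\subset V$ which dominates $Y$.

\begin{lem}\label{l13}
If $\fp\ne0$, then $\ord_\fp F\le N/3$ for every nonzero $F\in A[w]_N$.
\end{lem}
\begin{proof}
The rings $A$ and $A[w]$ are factorial. If $Z$ is a divisor, then $\fp$ is generated by a form of degree at least
3, and the assertion follows. Otherwise $Z$ and $Y$ are surfaces, and $Y$ is cut out on $Q$ by a form of degree
at least 3.

The lines on $Q$ are parametrized by an irreducible threefold $\Lambda$. Since $Q$ is homogeneous, a general line
$\ell$ is transversal to any given surface and avoids any given curve. So $\ell$ meets $Y$ in at least three
distinct points, all of them general on $Y$. Choose three of these points and a point of $Z$ over each. There is a
unique section of $\OO_\ell(2)$ through the three points of $Z$. Take an irreducible family of such sections
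$C\subset V$ which dominates $\Lambda$, and let $W$ be the closure of their union. Then $W$ contains $Z$ and
dominates $Q$.

We claim that $W=V$. If not, $W$ is a threefold. Let $\varpi:W'\to Q$ be the normalization of $Q$ in the function
field of $W$. The lines through a point of $Q$ form a smooth conic, so
$$I=\{(z,\ell)\in W'\times\Lambda:\varpi(z)\in\ell\}$$
is irreducible of dimension 4. The curves $C$ give sections of $\varpi$ over the general line, and these fill a
dense subset of $I$. Hence $\varpi^{-1}(\ell)$ is a union of sections for general $\ell$.

If $\deg\varpi>1$, then $\varpi$ has a branch divisor, because $Q$ is smooth and simply connected. A general line
crosses that divisor transversally at general points. So its preimage has a ramified branch, a contradiction.
Therefore $W$ is the graph of a rational section $f$ of $\OO_Q(2)$. This section is regular on a general line, so
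it has no poles, and $f\in A_2$. But then $w-f\in\fp$, contrary to Lemma \ref{l7}. This proves the claim.

Thus $F$ does not vanish identically on a general $C$. It restricts to a form of degree $N$ on $C\cong\ell$ with
three zeros of order at least $\ord_\fp F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
If $R=O[x]$, then $X=\PP^4$. Otherwise the results above apply. Since $(\eps(X)+1)/5>1/3$, Proposition \ref{p9}
and Lemma \ref{l13} force $\fp=0$. So $R=R^1$ and $X=C(q)$.
\end{proof}

\section*{5. Degenerations lying over a hypersurface}

(5.1) We first construct the models behind $(\dagger)$. Put
$$M_0=\begin{pmatrix}x_0&x_1\\x_1&x_2\end{pmatrix},\qquad A=\C[x]/(\det M_0),\qquad u=(x_3,\dots,x_n).$$
The substitution $(x_0,x_1,x_2)=(a^2,ab,b^2)$ identifies $A[w]$ with the even part of $\C[a,b,u,w]$. Here and
below, parity refers to the total degree in $a$, $b$ and a further variable $\zeta$.

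Let $R^1=O[x,w]$ be a model with $\bar R^1=A[w]$. Suppose that $\det M_0=t^{2\tau}p$ with $\tau>0$ and $p\in R^1$.
Let $g=(g_1,g_2)^T$ be a pair of forms of the same degree in $R^1$, and put
$$\psi=a\bar g_1+b\bar g_2,\qquad\tilde B=\C[a,b,u,w]/(\psi).$$
Assume that $a$ does not divide $\psi$ and that $\tilde B$ is a normal domain. Let $B$ be the even part of
$\tilde B$. Define
$$z=(z_1,z_2)^T=t^{-\tau}M_0g,\qquad y=t^{-\tau}g^Tz,\qquad R^2=R^1[z_1,z_2,y].$$
The matrix $M$ of (1.1) kills $\tilde\gamma=(g_1,g_2,-t^\tau)^T$. So $\adj M$ is a multiple of
$\tilde\gamma\tilde\gamma^T$, and the last diagonal entry shows that
\begin{equation}\label{adj}
\adj M=p\,\tilde\gamma\tilde\gamma^T;\qquad\text{in particular}\quad x_0y=z_1^2+pg_2^2 .
\end{equation}
Filter $\bar R^2$ by giving weight 0 to the $x_i$ and $w$, weight 1 to $z_1,z_2$, and weight 2 to $y$.

\begin{lem}\label{l14}
$R^2$ is a model, and $\bar R^2$ has the following properties.
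\begin{enumerate}
\item It is normal, and is defined by the equations $(\dagger)$ with $\bar p$ and $\gamma=(\bar g_1,\bar g_2,0)^T$.
\item $\gr\bar R^2$ is the even part of $\tilde B[\zeta]$, where $z_1=a\zeta$, $z_2=b\zeta$, $y=\zeta^2$.
\item Its localization at $B\setminus\{0\}$ is $\Frac(B)[z_1]$, with $z_2=x_1z_1/x_0$. The weight of an element
equals its degree in $z_1$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $D$ be the ring defined by $(\dagger)$. It maps onto $\bar R^2$ by \eqref{adj}. The leading forms of the
equations are the $2\times2$ minors of $M$ and the entries $a\psi$, $b\psi$, $\zeta\psi$ of $M\gamma$. They define
the even part $D_0$ of $\tilde B[\zeta]$, which is a normal domain of dimension $n+1$. We get surjections
$$D_0\to\gr D\to\gr\bar R^2.$$
The last ring has the Hilbert function of $\C[x]$, hence dimension $n+1$. So both maps are isomorphisms. It follows
that $D=\bar R^2$, and this ring is a normal domain because its associated graded ring is one. Part (3) follows
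from (2) and \eqref{adj}.
\end{proof}

The assumptions on $\psi$ hold if $\psi=aw+bh$ with $h\in A_2$ not divisible by $a$. Indeed, the singular locus of
this irreducible hypersurface lies in $\{a=w=bh=0\}$, which has codimension two in it.\\

(5.2) Assume now the hypotheses of Theorem \ref{t4}. By Proposition \ref{p9}, whenever the center $\fp$ of a model
$R'\subsetneq R$ is a regular point, there is a nonzero form $F\in\bar R'$ of some degree $N>0$ with
\begin{equation}\label{ratio}
\ord_\fp F\ge2N/5 .
\end{equation}
For $R'=O[x]$ this gives $\deg Y\le5/2$. So $Y$ is a quadric $Q=\{q=0\}$, of rank at least 3. Let $R^1$ be the
model of Lemma \ref{l7}, with center $\fp\subset A[w]$.

\begin{lem}\label{l15}
If $\fp\ne0$, then $q$ has rank $3$. In suitable coordinates $q=\det M_0$ and $\fp$ is the even part of $(\psi)$,
where
$$\psi=a(w+h_1)+bh_2,\qquad h_1,h_2\in A_2,\qquad a\nmid h_2.$$
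\end{lem}
\begin{proof}
Since $\fp\cap A=0$, the prime $\fp$ has height one and corresponds to an irreducible polynomial in
$\Frac(A)[w]$. As $A[w]$ is normal, \eqref{ratio} applies. Put $r=\ord_\fp F$. The degree of $F$ in $w$ is at most
$N/2<2r$, so that polynomial is linear. Write it as $w-f$, with $f\in\Frac A$ homogeneous of degree 2. By Lemma
\ref{l7} we have $f\notin A$. So $f$ has a nonzero polar divisor $\Delta$ on $Q$.

Write $F=(w-f)^rF_1$. By Gauss's lemma along the components of $\Delta$, all coefficients of $F_1$ vanish on
$r\Delta$. In particular this holds for the leading coefficient of $F$, a nonzero element of $A$ of degree at most
$N-2r\le r/2$. Its divisor on $Q$ has degree at most $r$. Hence $\Delta$ is a linear space and $r\Delta$ is cut
out by a form. Such a divisor exists only if $q$ has rank 3.

Choose coordinates with $q=\det M_0$ and $\Delta=\{x_0=x_1=0\}$. Then $af$ is an odd polynomial in $a,b,u$ which
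is not divisible by $a$. Write it as $-ah_1-bh_2$.
\end{proof}

(5.3) \emph{Proof of Theorem \ref{t4}.} If $\fp=0$, then $X=C(q)$. So assume that we are in the situation of Lemma
\ref{l15}. We shall show that $R$ is one of the models of (5.1).

By Hensel's lemma, a linear change of the $x_i$ which is the identity modulo $t$ brings $\tilde q$ to the form
$\det M_0-tq'(u)$, with $q'\in O[u]_2$. Then
$$\det M_0=t^\rho w+tq'(u)=t^\lambda p_0,$$
where $\lambda>0$, $p_0\in Ow+O[u]_2$, and $\bar p_0\ne0$ in $\C[u,w]$. After adjoining $\sqrt t$ we may assume
that $\lambda$ is even.

Consider the pairs $g$ of elements of $R^1_2$ with $a\bar g_1+b\bar g_2=\psi$. The entries of $M_0g$ reduce to
$a\psi$ and $b\psi$, so they lie in $tR$. Choose $g$ and an integer $0<\tau\le\lambda/2$ such that these entries
lie in $t^\tau R$, \emph{with $\tau$ as large as possible}. Put $p=t^{\lambda-2\tau}p_0$ and form $z$, $y$ and
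$R^2$ as in (5.1). We have $z_1,z_2\in R$. By \eqref{adj}, $x_0y\in R$. Since $tR$ is prime and does not contain
$x_0$, this gives $y\in R$. So $R^2\subset R$.

Suppose that the center $\fq$ of $R^2$ is nonzero. The ring $B=A[w]/\fp$ embeds in $\bar R$, so $\fq\cap B=0$. By
Lemma \ref{l14}, $\fq$ has height one and is a regular point. Take $F\in\bar R^2_N$ with $\ord_\fq F\ge2N/5$.

The $z_i$ have degree 3 and $y$ has degree 5. So a monomial of degree $N$ has weight at most $2N/5$, with equality
only for a power of $y$. It follows that $N=5s$, that $\fq$ is given by a linear polynomial $z_1-\eta$ with
$\eta\in\Frac B$, and that up to a constant factor
$$F=(y')^s,\qquad y'=(z_1-\eta)^2/x_0 .$$
By normality $y'\in\bar R^2_5$. The element
$$y-y'=(2\eta z_1+\bar p\bar g_2^2-\eta^2)/x_0$$
has degree 5 and weight at most 1. So it equals $2\beta_1z_1+2\beta_2z_2+\beta_0$ with $\beta_1,\beta_2\in B_2$ and
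$\beta_0\in B_5$. Comparing coefficients in $\Frac(B)[z_1]$, we find
$$\eta=x_0\beta_1+x_1\beta_2,\qquad \bar p\bar g_2^2/x_0=\beta_0+(a\beta_1+b\beta_2)^2\in B .$$

Now $\bar g_2^2/x_0=\bar g_1^2/x_2$, because $\psi=0$ in $\tilde B$. Hence $\bar p\bar g_1^2\in x_2B$, and
$\bar p\bar g_1^2$ vanishes in $\tilde B/(a,b)=\C[u,w]$. Neither $\bar g_1$ nor $\bar p_0$ vanishes there.
Therefore $2\tau<\lambda$.

In $\bar R$ we have $z_1=\eta$ and $z_2=x_1\eta/x_0$, that is, $z=M_0\beta$ with $\beta=(\beta_1,\beta_2)^T$. Lift
$\beta$ to a pair $\tilde\beta$ in $R^1_2$. The pair $g-t^\tau\tilde\beta$ has the same reduction as $g$, and the
entries of
$$M_0(g-t^\tau\tilde\beta)=t^\tau(z-M_0\tilde\beta)$$
lie in $t^{\tau+1}R$. As $\tau+1\le\lambda/2$, this contradicts the choice of $\tau$.

So $\fq=0$ and $R=R^2$. Taking $\bar g_1$ as the new coordinate $w$ and $h=\bar g_2$, we get
$X\cong X(h,\bar p)$ from Lemma \ref{l14}.\qed

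\section*{6. End of proof}

(6.1) From now on $n=4$. We check that the varieties in the list occur and have the stated singularities.

\begin{lem}\label{l16}
$C(q)$ is canonical. It is terminal if and only if $q$ has rank at least $4$.
\end{lem}
\begin{proof}
Blowing up the vertex gives a $\PP^1$-bundle over $Q$. The exceptional divisor has log discrepancy $3/2$, by
Proposition \ref{p8} applied to $x_0^2\,\partial/\partial w$. According as the rank is 5, 4 or 3, the threefold $Q$
is smooth, has one node, or has a line of $A_1$ singularities.
\end{proof}

\begin{prop}\label{p17}
Every $X(h,p)$ is a degeneration of $\PP^4$ which is canonical and not terminal.
\end{prop}
\begin{proof}
The equation $\det M_0=t^2(p+tw)$ defines an element $w\in\C(t)[x]_2$. Apply (5.1) with $g=(w,h)^T$ and $\tau=1$.
The resulting model is defined over the local ring of the $t$-line at $0$, and its closed fiber is the normal
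variety $X(h,p)$. So $X(h,p)$ is a degeneration.

The derivation $x_0^3\,\partial/\partial z_1$ has $d=2/5$ by Lemma \ref{l14}(3). Proposition \ref{p8} yields an
exceptional divisor of log discrepancy 1, so $X(h,p)$ is not terminal.

Small deformations of canonical singularities are canonical \cite{ka}. So it suffices to specialize $X(h,p)$,
through flat families whose other fibers are mutually isomorphic, to a canonical variety. Passing to the associated
graded ring specializes it to
$$\{aw+bh=0\}\subset\PP(1,1,2,2,4,5),$$
with coordinates $a,b,x_3,x_4,w,\zeta$. By changing $w$ we may assume $h=h(x_2,u)$. By adding multiples of $x_2$ to
$x_3$ and $x_4$, we may assume that $x_2^2$ occurs in $h$. Scaling $u$ to zero then specializes the equation to
$aw+b^5$, and this hypersurface is $\PP(1,4,10,10,25)$. Its singular charts are the cyclic quotients
$$\tfrac14(1,2,2,1),\qquad\tfrac1{10}(1,4,0,5),\qquad\tfrac1{25}(1,4,10,10).$$
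The last two groups lie in $SL_4$, and the nontrivial elements of the first have ages $3/2$, $1$ and $5/2$. All
three quotients are canonical by the Reid--Tai criterion \cite{re}.
\end{proof}

\begin{proof}[Proof of Main Theorem]
Since $X$ is canonical, $\eps(X)\ge1$. Part (1) follows from Proposition \ref{p5} and Theorem \ref{t3}. For part
(2), if $Y=\PP^4$ then the center of $O[x]$ is zero and $X=\PP^4$. If $\dim Y=3$, Theorem \ref{t4} applies, as
$(2n-3)/5=1$. The converse is Lemma \ref{l16} and Proposition \ref{p17}.
\end{proof}

\section*{Remark}

There is a terminal degeneration of $\PP^4$ for which $Y$ is a surface. Apply (5.1) with
$$w=t^{-2}\det M_0,\qquad p=w,\qquad\tau=1,\qquad g=(x_3,x_4)^T.$$
The closed fiber $X\subset\PP(1^5,2,2,2,3)$ is given by $(\dagger)$ with $p=w$ and $\gamma=(x_3,x_4,0)^T$. Here $Y$
is the smooth cubic scroll. Where one of $x_0,x_2,x_3,x_4$ is nonzero, the equations eliminate four variables and
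$X$ is smooth. The rest of $X$ is the curve with coordinates $w,y$, which is covered by two charts.

The chart $y\ne0$ is the quotient by $\mu_3$ of the affine cone over the nodal quadric threefold
$x_3z_1+x_4z_2=0$. For $w=1$, the equations are the $2\times2$ minors of $M+\sqrt{-1}\,\hat\gamma$, where
$\hat\gamma$ is the skew matrix of the cross product with $\gamma$. So the chart $w\neq0$ is the quotient by $\mu_2$
of the affine cone over a hyperplane section of $\PP^2\times\PP^2$ with one node.

In both cases we have a cone over a terminal threefold $H$ with $-K_H=\OO(r)$, where $r=3$ or $2$. The group
$\mu_r$ acts freely off the vertex and nontrivially on $H$. The blow-up of the vertex extracts a divisor of log
discrepancy $r$, which is unramified over the quotient. Every other divisor over the vertex has log discrepancy
greater than $r$ and ramification index at most $r$. Hence $X$ is terminal. By the Main Theorem it is not
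$\Q$-factorial. We do not know whether it is the only terminal degeneration of $\PP^4$ with $\dim Y\le2$.

\end{document}
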